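\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal dimension drop on flat sets]{The optimal dimension drop for harmonic measure on flat sets of fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^{n+1}$ be a compact subset of a hyperplane or of an $n$-dimensional $C^1$ manifold. Tolsa proved that if $E$ is $s$-AD regular with $s\in[n-\frac12,n)$, then the harmonic measure for $\R^{n+1}\setminus E$ has dimension less than $s$. We show that regularity can be replaced by an upper bound for covering numbers, and we find the optimal size of the drop in terms of the regularity constant $A$. It is comparable to $A^{-1/(2s-2n+1)}$ for $s>n-\frac12$, and its logarithm is comparable to $-A^2$ for $s=n-\frac12$. Below $n-\frac12$ the drop persists in a window whose length is comparable to $A^{-2}$.
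\end{abstract}

\maketitle

\section{Introduction}

Harmonic measure tends to live on a small part of a fractal boundary. Let $E\subset\R^{n+1}$ be a nonpolar compact set with connected complement, let $\omega$ be the harmonic measure for $\R^{n+1}\setminus E$, and let $\dim\omega$ be the least Hausdorff dimension of a Borel set of full $\omega$-measure. This number is independent of the pole. By the theorems of Makarov \cite{Ma} and Jones and Wolff \cite{JW}, it is at most $1$ in the plane. In higher dimensions it can exceed $n$ \cite{Wo}, but it stays away from $n+1$ \cite{Bo}.

The inequality $\dim\omega<\dim E$ is known as the dimension drop. It was found for dynamically defined Cantor sets by Carleson \cite{Ca}, Volberg \cite{Vo}, Batakis \cite{Ba} and others, and it has since been studied for AD-regular sets. We say that a compact set $E$ with more than one point is \emph{$(s,A)$-regular} if it supports a measure $\mu$ such that
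\begin{equation}\label{eqreg}
r^s\le\mu(B(x,r))\le A\,r^s\quad\text{for all $x\in E$ and $0<r\le\diam E$.}
\end{equation}
If $C_0^{-1}r^s\le\HH^s(E\cap B(x,r))\le C_0r^s$ in the same range, one can take $A=C_0^2$.

Azzam \cite{Az} proved the drop for all regular sets with $n<s<n+1$. For uniformly non-flat sets with $s\le n$ close to $n$, see \cite{Az} and \cite{CT}. Tolsa \cite{To} proved it for regular subsets of hyperplanes and of $C^1$ hypersurfaces when $n-\frac12-\ve<s<n$. Both $\ve$ and the size of the drop depend there on the regularity constant in an unspecified way. David, Jeznach and Julia \cite{DJJ} constructed regular subsets of a line in $\R^2$ with no drop for $s<0.249$. Recently Cai, Jeznach and Tolsa did so for every $s<\frac12$ \cite{CJT1}, and off the line for every $s<1$ \cite{CJT2}. So the range of $s$ in Tolsa's theorem cannot be enlarged.

In this paper we weaken the hypothesis of that theorem and make its conclusion optimal. A set is \emph{$(s,A)$-homogeneous} if, for $0<r\le R$, its intersection with any ball of radius $R$ can be covered by at most $A(R/r)^s$ balls of radius $r$. Every subset of an $(s,A)$-regular set is $(s,C_nA)$-homogeneous. The condition gives no lower bound for measure or capacity, and $\omega$ need not be doubling.

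\begin{theorem}\label{teo1}
Let $n\ge1$, $s\in(n-\frac12,n)$ and $A\ge2$. Let $E\subset\R^{n+1}$ be a nonpolar $(s,A)$-homogeneous compact set contained in a hyperplane or in an $n$-dimensional $C^1$ manifold. Then, for some $c=c(n,s)>0$,
$$\dim\omega\le s-c\,A^{-1/(2s-2n+1)}.$$
\end{theorem}

At the endpoint, and slightly below it, we have the following.

\begin{theorem}\label{teo2}
For $n\geq 1$ there are $c,C>0$ with the following property. Let $A\ge2$ and $s\in[n-\frac12-cA^{-2},n-\frac12]$, and let $E\subset\R^{n+1}$ be a nonpolar compact subset of an $n$-dimensional $C^1$ manifold. If $E$ is $(s,A)$-homogeneous, then $\dim\omega\le s-e^{-CA^2\log A}$. If $E$ is $(s,A)$-regular, then $\dim\omega\le s-e^{-CA^2}$.
\end{theorem}

For regular sets these bounds are sharp in every dimension. Denote by $\kappa_n(s,A)$ the infimum of $s-\dim\omega$ over the $(s,A)$-regular subsets of a hyperplane of $\R^{n+1}$.

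\begin{theorem}\label{teo3}
For all large $A$ the following holds.
\begin{itemize}
\item[(a)] If $n-\frac12<s<n$, then $c\,A^{-1/(2s-2n+1)}\le\kappa_n(s,A)\le C\,A^{-1/(2s-2n+1)}$.
\item[(b)] $e^{-CA^2}\le\kappa_n(n-\frac12,A)\le e^{-cA^2}$.
\item[(c)] $\kappa_n(n-\frac12-\ve,A)$ is positive if $0\le\ve\le cA^{-2}$, and zero if $CA^{-2}\le\ve\le\frac14$.
\end{itemize}
The constants, and the meaning of ``large'', depend on $n$ and $s$ in \textup{(a)}, and only on $n$ in \textup{(b)} and \textup{(c)}.
\end{theorem}

What is new in (c) is the dependence on $A$. We leave open whether the factor $\log A$ in Theorem \ref{teo2} is needed for sets that are only homogeneous.

Tolsa touches $E$ with an empty ball and obtains one point at which the Green function grows at least like $r^{1/2}$. This accounts for harmonic measure $\rho^{n-1/2}$ at scale $\rho$. Our Main Lemma shows that the points with such growth down to scale $\rho$ have measure at least $c\rho^{1/2}$, as they do for a disc. Its proof replaces the ball by the positivity set of a minimizer for a variant of the thin one-phase functional of Caffarelli, Roquejoffre and Sire \cite{CRS}. We combine this with an entropy argument, related to the local entropy averages of \cite{HS}, in which a set function modelled on Patterson's construction \cite{Pa} stands in for the measure in \eqref{eqreg}. For Theorem \ref{teo2} we use the same entropy argument and a quantitative form of Tolsa's summation over the annuli around a touching point. The examples follow the principle of \cite{DJJ,CJT1} of correcting the potential at each generation. However, we delete intervals where the Green function is small instead of moving points.

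\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Implicit constants never depend on $A$. Balls are open balls of $\R^{n+1}$. We identify $\R^n$ with $\R^n\times\{0\}$ and write $X=(x,y)\in\R^n\times\R$. The positive and negative parts of $t$ are $t_+,t_-\ge0$. We use the standard fact that $\dim\omega$ is the essential supremum of the lower local dimension $\liminf_{r\to0}\log\omega(B(x,r))/\log r$.

\subsection{Subharmonic functions}
Let $\EE(X)=\EE(|X|)$ be the fundamental solution of $-\Delta$. If $u$ is subharmonic and $\nu=\Delta u$, Jensen's formula reads
\begin{equation}\label{eqjensen}
\fint_{\partial B(X,r)}u-u(X)=\int_{B(X,r)}\big(\EE(X-Z)-\EE(r)\big)\,d\nu(Z)=c\int_0^r\frac{\nu(B(X,t))}{t^n}\,dt.
\end{equation}
In particular, $\nu(B(X,r))\lesssim r^{n-1}\sup_{B(X,2r)}u$ if $u\ge0$. The Green function of $\R^{n+1}\setminus E$ extends subharmonically across $E$, with Laplacian $\omega$ away from the pole. It vanishes on $E$ outside a polar set, and hence $\omega$-almost everywhere.

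\begin{lemma}\label{lemdoub}
Let $\Gamma$ be a Lipschitz graph over $\R^n$ with slope at most $\frac1{10}$, and let $X\in\Gamma$. If $u\ge0$ is subharmonic in $B(X,10r)$ and harmonic off $\Gamma$, then
$$\sup_{B(X,2r)}u\lesssim u(X+\tfrac r2e_{n+1})+u(X-\tfrac r2e_{n+1})\lesssim\fint_{B(X,r)}u.$$
\end{lemma}

\begin{proof}
Call the middle term $a$. Harnack chains give $u\lesssim a\,(r/\dist(\cdot,\Gamma))^N$ in $B(X,4r)$, with $N=N(n)$. Now use $\sup_{B(X,2r)}u^p\lesssim_p\fint_{B(X,4r)}u^p$, which holds for nonnegative subharmonic functions and all $p>0$ \cite[Theorem 4.1]{HL}, with $p=1/(2N)$. The second inequality follows from the mean value inequality.
\end{proof}

\subsection{Flat Green functions}
Let $\GG$ be the class of subharmonic functions $G\ge0$ in $\R^{n+1}$, $G\not\equiv0$, which are even in $y$ and harmonic off $\R^n$. For $G\in\GG$ we write $\nu=\Delta G$. Let $x\in\R^n$ and $r>0$. By Lemma \ref{lemdoub} and Harnack's inequality,
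\begin{equation}\label{eqsup}
G(x,r)\approx\sup_{B(x,r)}G\approx\fint_{B(x,r)}G,\qquad\nu(B(x,r))\lesssim r^{n-1}G(x,r).
\end{equation}
The local Riesz decomposition shows that $G(z,y)\to G(z,0)$ as $y\to0$. So the Poisson representation gives, for some $a\ge0$,
\begin{equation}\label{eqpois}
\frac{G(x,r)}r=a+c_n\int_{\R^n}\frac{G(z,0)\,dz}{(|x-z|^2+r^2)^{(n+1)/2}}.
\end{equation}
Thus $G$ grows at most linearly and $\nu(B(0,R))=O(R^n)$ as $R\to\infty$. Moreover,
\begin{equation}\label{eqder}
\partial_rG(x,r)=\frac{c_n}2\int\frac{r\,d\nu(z)}{(|x-z|^2+r^2)^{(n+1)/2}}.
\end{equation}
Indeed, the two sides are odd in $r$ and have the same distributional Laplacian. Their moduli have bounded means on large balls centered at $0$, by Caccioppoli's inequality and the growth of $\nu$. So Liouville's theorem applies.

We will use \eqref{eqsup} and the following facts without comment: $G(x,r)$ is nondecreasing in $r$, $G(x,r)/r$ is nonincreasing, and $G(x,r)\approx G(z,r)$ if $|x-z|\lesssim r$. We set
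$$\alpha(x,r)=\frac{r\,\partial_rG(x,r)}{G(x,r)}\in[0,1].$$

\subsection{The Main Lemma}
For $G=|y|$ we have $\alpha\equiv1$. The next result says that wherever $\alpha$ stays away from $1$, there is an edge as heavy as that of a disc.

\begin{mlemma}\label{mainlemma}
For $0<\beta\le\frac12$ there are $c,L>0$, depending on $n$ and $\beta$, such that the following holds. Let $G\in\GG$, $r>0$, $0<\rho\le1$, and let $F\subset\R^n$ be a bounded Borel set on which $\alpha(\cdot,r)\le1-\beta$. Let $S$ be the set of points $z\in\R^n$ such that $\dist(z,F)\le Lr$ and
\begin{equation}\label{eqedge}
G(z,t)\ge c\,(t/r)^{1/2}\,G(z,r)\quad\text{for all }t\in[\rho r,r].
\end{equation}
Then $\nu(S)\ge c\,\rho^{1/2}\,\nu(F)$.
\end{mlemma}

\section{Proof of the Main Lemma}

In this section the constants depend on $n$ and $\beta$.

\subsection{Reduction to a single ball}
It suffices to prove the following claim: \emph{if $\beta\le\alpha(x,r)\le1-\beta$, then the points of $\R^n\cap B(x,Lr)$ which satisfy \eqref{eqedge} have $\nu$-measure $\gtrsim\rho^{1/2}r^{n-1}G(x,r)$.}

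Indeed, let $x\in F$. If $\alpha(x,t)<\beta$ for all $t\le r$, then $x\in S$. Otherwise let $r_x$ be the largest $t\le r$ with $\alpha(x,t)\ge\beta$. The claim applies to $(x,r_x)$, and $G(x,t)\ge(t/r)^{1/2}G(x,r)$ for $r_x\le t\le r$. By Harnack's inequality, the points given by the claim belong to $S$, with a smaller $c$. Hence $\nu(S\cap B(x,Lr_x))\gtrsim\rho^{1/2}\nu(B(x,5Lr_x))$, and the $5r$-covering lemma yields the Main Lemma.

To prove the claim, take $x=0$. By \eqref{eqpois} and \eqref{eqder}, with $\alpha=\alpha(0,r)$,
$$(1-\alpha)G(0,r)\approx\int_{\R^n}\frac{r^3\,G(z,0)\,dz}{(|z|^2+r^2)^{(n+3)/2}},\qquad\alpha\,G(0,r)\approx\int\frac{r^2\,d\nu(z)}{(|z|^2+r^2)^{(n+1)/2}}.$$
By \eqref{eqpois} and \eqref{eqsup}, the region $|z|\ge L_0r$ contributes at most $CL_0^{-1}G(0,r)$ to each integral. So, for a large $L_0$, we have $\nu(B(0,L_0r))\gtrsim r^{n-1}G(0,r)$, and $G(z,0)\gtrsim G(0,r)$ on a subset of $\R^n\cap B(0,L_0r)$ of measure $\gtrsim r^n$.

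Let $C_1=C_1(n)\ge1$ be such that $G(p,t)\le C_1G(x,t)$ whenever $|x-p|\le2t$. We dilate so that $L_0r=\frac18$, which frees the letter $r$. After multiplying $G$ by a constant, we may assume that
$$G(0,1)\approx1,\qquad\nu(B(0,\tfrac18))\gtrsim1,\qquad\HH^n(H)\gtrsim1,$$
where $H=\{p\in\R^n\cap B(0,\frac18):G(p,0)\ge C_1\}$. Notice that
\begin{equation}\label{eqlow}
G(x,y)\ge|y|/r\quad\text{if $p\in H$, $|x-p|\le2r$ and $|y|\le r$.}
\end{equation}
We will fix a small constant $\lambda>0$ and then a much smaller $\eta>0$. Put
$$D=\{x\in\R^n:G(x,t)\le\eta\,t^{1/2}\text{ for some }t\in[\rho,1]\},\qquad S_0=\R^n\cap B(0,2)\setminus D.$$
The set $D$ is closed. For $x\in D$, denote by $t_x$ one such value of $t$. Since $\rho$ is arbitrary, the claim follows from
\begin{equation}\label{eqgoal}
\nu(S_0)\gtrsim\rho^{1/2}.
\end{equation}
We may assume that $\nu(D\cap B(0,\frac18))\ge\frac12\nu(B(0,\frac18))$, as otherwise \eqref{eqgoal} is clear.

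\subsection{Smoothing the measure on $S_0$}
Let $M=\rho^{-1/2}\max(1,G(0,1))$ and
$$\ell(X)=\inf\big\{t+\tfrac14|X-z|:z\in\R^n,\ t\ge\rho,\ G(z,t)\le Mt\big\}.$$
This function is finite, $\frac14$-Lipschitz, and at least $\rho$. For $x\in\R^n$ we have $G(x,\ell(x))\lesssim M\ell(x)$, and for $x\in D$ we have $\ell(x)\le t_x$. Let $\varphi$ be a smooth radial probability density supported in $B(0,1)$, let $\varphi_\ell=\ell^{-n-1}\varphi(\cdot/\ell)$, and set
$$f(X)=\int_{S_0}\varphi_{\ell(x)}(X-x)\,d\nu(x),\qquad\wt G(X)=G(X)+\int_{S_0}(\EE-\EE*\varphi_{\ell(x)})(X-x)\,d\nu(x).$$
Then $f$ is smooth, $\wt G$ is subharmonic, and $\Delta\wt G=f$ in $B(0,2)\setminus D$. The last integrand is nonnegative, and it vanishes unless $|X-x|<\ell(x)$. In that case $\ell(x)\le2\ell(X)$, and the integrand is at most $\EE(X-x)-\EE(2\ell(X))$. So \eqref{eqjensen} gives $G(X)\le\wt G(X)\le\fint_{\partial B(X,2\ell(X))}G$. Therefore $\wt G$ is locally bounded, hence in $H^1_{\rm loc}$, and
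\begin{equation}\label{eqtilde}
\sup_{B(x,\ell(x))}\wt G\lesssim\rho^{-1/2}\ell(x)\quad(x\in\R^n),\qquad\sup_{B(x,8t_x)}\wt G\lesssim\eta\,t_x^{1/2}\quad(x\in D).
\end{equation}
In particular, for $\eta$ small,
\begin{equation}\label{eqfar}
|x-p|\ge8t_x\quad\text{for $x\in D$ and $p\in H$.}
\end{equation}

\subsection{A free boundary problem}
Let $D_\rho=\{z\in\R^n:\dist(z,D)<\rho\}$. Fix $p\in H$. For $0<r\le1$, let $\Psi_p(r)$ be the minimum of
$$r^{1-n}\left(\int|\nabla w|^2-\frac4r\int_{\R^n}w+\frac\lambda r\,\HH^n(\R^n\cap\{w>0\})+2\int wf\right)$$
over the nonnegative $w\in H^1_0(B(p,r))$, extended by zero, whose trace vanishes on $D_\rho$. A minimizer $w_r$ exists by the compactness of the trace and Fatou's lemma. Admissible functions belong to $H^1_0(B(p,r)\setminus D)$. We will use competitors $w-v$ with $v=(w-\psi)_+$ and $\psi\ge0$, for which
\begin{equation}\label{eqcomp}
\int|\nabla w|^2-\int|\nabla(w-v)|^2=\int|\nabla v|^2+2\int\nabla\psi\cdot\nabla v.
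\end{equation}

The second assertion below is a nondegeneracy property in the style of Alt and Caffarelli \cite{AC}.

\begin{lemma}\label{lemfree}
We have $w_r\le\wt G$. If $\eta$ is small enough depending on $\lambda$, the trace of $w_r$ vanishes on $D_{2\rho}$.
\end{lemma}

\begin{proof}
First take $\psi=\wt G-|y|/r$. In $B(p,r)$ it is nonnegative by \eqref{eqlow}, and $\Delta\psi=f-\frac2r\HH^n|_{\R^n}$ off $D$. So $\int\nabla\psi\cdot\nabla v=\frac2r\int_{\R^n}v-\int vf$. By \eqref{eqcomp} and minimality, $\int|\nabla v|^2\le0$. Thus $w_r\le\wt G$.

Now let $x\in D$ and $t=t_x$. We show that $w_r=0$ on $\R^n\cap B(x,2t)$. We may assume that $B(x,4t)$ meets $B(p,r)$. Then \eqref{eqfar} gives $4t\le r$ and $|x-p|\le2r$. By \eqref{eqlow}, $t/r\le G(x,t)\le\eta(t/r)^{1/2}$, so $(t/r)^{1/2}\le\eta$. The function $u(X)=(r/t)^{1/2}w_r(x+tX)$ satisfies $u\lesssim\eta$ in $B(0,8)$, by \eqref{eqtilde}. Up to a common factor, the first three terms of the functional become
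$$\int|\nabla u|^2-4(t/r)^{1/2}\int_{\R^n}u+\lambda\,\HH^n(\R^n\cap\{u>0\}).$$
The fourth term does not increase when $u$ decreases.

Let $h(a)=\HH^n(\R^n\cap B(0,a)\cap\{u>0\})$. For $2\le a<a'\le4$, take a smooth $\chi:\R^n\to[0,1]$ equal to $0$ for $|z|\le a$ and to $1$ for $|z|\ge a'$, with $\|\chi\|_{C^2}\lesssim(a'-a)^{-2}$. Let $\psi$ be $C\eta$ times its even Poisson extension. If $C$ is large, then $\psi\ge u$ on $B(0,8)\setminus B(0,6)$ and on $\R^n\cap B(0,8)\setminus B(0,a')$. Also, $\Delta\psi$ is a measure on $\R^n$ with density $O(\eta(a'-a)^{-2})$. Let $v=(u-\psi)_+$ in $B(0,8)$ and $v=0$ elsewhere. Since $u-v$ vanishes on $\R^n\cap B(0,a)$, minimality and \eqref{eqcomp} give
$$\int|\nabla v|^2+\lambda\,h(a)\lesssim\frac\eta{(a'-a)^2}\int_{\R^n}v\lesssim\frac\eta{(a'-a)^2}\,\|\nabla v\|_2\,h(a')^{1-1/q},$$
where $q=q(n)>2$ is an exponent for the trace inequality. Hence
$$h(a)\lesssim\lambda^{-1}\eta^2(a'-a)^{-4}\,h(a')^{2-2/q}.$$
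Since $2-2/q>1$, De Giorgi's iteration along the radii $2+2^{-i}$ gives $h(2)=0$ when $\eta^2/\lambda$ is small.
\end{proof}

\subsection{Proof of \eqref{eqgoal}}
Put $W_r(Z)=w_r(p+rZ)$. By Lemma \ref{lemfree}, $W_r((\cdot-p)/r')$ is admissible for the radius $r'$ whenever $|r'-r|<\rho$. The first three terms of the functional are invariant under this dilation. Thus
$$\Psi_p(r')-\Psi_p(r)\le2\int W_r(Z)\big(r'^2f(p+r'Z)-r^2f(p+rZ)\big)\,dZ.$$
The functions $W_r$ are uniformly bounded and $r,r'$ can be interchanged, so $\Psi_p$ is Lipschitz. At its points of differentiability, by Lemma \ref{lemfree} and \eqref{eqtilde},
$$|\Psi_p'(r)|\lesssim r^{-n}\int w_r\,(f+r|\nabla f|)\lesssim\rho^{-1/2}\int_{S_0}\frac{r+\ell(x)}{r^n\,\ell(x)^{n+1}}\,\big|B(p,r)\cap B(x,\ell(x))\big|\,d\nu(x).$$
Since $\int_{\R^n}|B(p,r)\cap B(x,\ell)|\,dp\lesssim r^n\ell^n\min(r,\ell)$, the integral in $p$ of the right-hand side is at most $Cr\rho^{-1/2}\nu(S_0)$. We integrate also in $r$ and find $p\in H$ with
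\begin{equation}\label{eqvar}
\Psi_p(1)-\Psi_p(0^+)\lesssim\rho^{-1/2}\nu(S_0).
\end{equation}

Let $e_0$ be the minimum of $\int|\nabla W|^2-4\int_{\R^n}W$ on $H^1_0(B(0,1))$. Its minimizer $W_0$ is the Green potential of $2\HH^n|_{\R^n}$, so $W_0\gtrsim1$ in $B(0,\frac12)$. For small $r$ the ball $B(p,r)$ misses $D_\rho$, by \eqref{eqfar}. Testing with $W_0$ gives $\Psi_p(0^+)\le e_0+C\lambda$. On the other hand,
$$\Psi_p(1)\ge e_0+\int|\nabla(W_0-W_1)|^2.$$
The restriction of $\nu$ to $D\cap B(0,\frac18)$ has mass $\approx1$. By the Riesz decomposition, its Green potential in $B(p,1)$ is at most $\sup_{B(p,1)}G\lesssim1$. So this set has capacity $\gtrsim1$ relative to $B(p,1)$. Since $w_1$ vanishes quasi-everywhere on it, the last integral is at least a constant $c'>0$ independent of $\lambda$ and $\eta$. We choose $\lambda$ with $C\lambda\le c'/2$. Then \eqref{eqvar} gives \eqref{eqgoal}.\qed

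\section{A blow-up at typical points}

Let $n-\frac34\le s<n$ and $\sigma=s-n+1\ge\frac14$. In this section the constants depend only on $n$. Given $G\in\GG$ and an integer $m\ge1$, write
$$\Lambda(x,\tau)=\log_2\big(2^{\sigma\tau}G(x,2^{-\tau})\big),\qquad\Lambda^*(x)=\max_{0\le\tau\le m}\Lambda(x,\tau).$$
The next lemma says that, if the drop is small, then after a blow-up the density $2^\Lambda$ lies mostly between $c$ and $CA$.

\begin{lemma}\label{lemblow}
There are $c_0,C_2>0$ with the following property. Let $E$ be a nonpolar compact subset of an $n$-dimensional $C^1$ manifold which is $(s,A)$-homogeneous or $(s,A)$-regular. Suppose that $\dim\omega>s-\ve$ and $0<\ve m\le c_0$. Then there are a closed $(s,CA)$-homogeneous set $F\subset\R^n$, a function $G\in\GG$ harmonic off $F$, and a compact set $K\subset F$ with $0<\nu(K)\lesssim A$, such that the following holds for $U=\{x\in\R^n:\dist(x,K)<\frac18\}$.
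\begin{itemize}
\item[(a)] $\int_U\min\big(m,(\Lambda^*-\log_2(C_2A))_+\big)\,d\nu\lesssim\ve m\,\nu(K)$.
\item[(b)] $\Lambda(\cdot,0)\ge-C$ on $U$, and $\int_K\int_0^m\Lambda(x,\tau)_-\,d\tau\,d\nu(x)\lesssim m\,\nu(K)$.
\item[(c)] If $E$ is $(s,A)$-regular and $\ve mA^24^{nm}\le c_0$, then $\Lambda\ge-C$ on $(F\cap U)\times[0,m]$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $\diam E=1$. Let $E_0$ be the set where the lower local dimension of $\omega$ exceeds $s-\ve$. It has positive measure. By the differentiation theorem there is a ball $B_0$ such that $\omega_0=\omega|_{B_0}/\omega(B_0)$ satisfies $\omega_0(E_0)>1-\ve$. Choose $x$ at random according to $\omega_0$. Independently, translate the dyadic lattice of $\R^{n+1}$ by a uniform vector in $[0,1)^{n+1}$. Let $Q_k$ be the cube of side $\ell(Q_k)=2^{-k}$ containing $x$. For random variables $f_k\ge0$, write $\langle f_k\rangle=\limsup_{N}\frac1N\sum_{k<N}\Ex f_k$.

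\smallskip
\emph{Step 1: entropy.} In the regular case, let $s'=s$ and let $\mu$ be as in \eqref{eqreg}. Otherwise let $s'=s+\ve$ and
$$\mu(Q)=\ve\sum_{P\subset Q,\ P\cap E\ne\varnothing}\ell(P)^{s'},$$
where $P$ runs over the dyadic subcubes of all generations, including $Q$. Define
$$Y_k=\log\big(2^{ks'}\mu(Q_k)\big),\qquad Z_k=\log\frac{\omega_0(Q_k)}{\mu(Q_k)},\qquad d_k=Z_{k+1}-Z_k.$$
In both cases $Y_k\le\log(CA)$. In the regular case $Y_k\ge s\log(2^k\dist(x,\partial Q_k))$, so $\Ex(Y_k)_-\lesssim1$. In the other case $Y_k\ge\log\ve$. Thus $Y_k/k\to0$ almost surely and in mean. Consequently, $\limsup Z_k/k\le2\ve$ almost surely on $\{x\in E_0\}$, and Fatou's lemma gives $\limsup\Ex Z_k/k\lesssim\ve$.

Since $\mu$ is superadditive, $e^{-Z_k}$ is a supermartingale once the lattice is given. In particular, $\inf_kZ_k>-\infty$ almost surely and $\Ex(Z_{k+j}-Z_k)_-\le1$. Let $\phi(t)=t-1+e^{-t}\ge(t-1)_+$. Then $\Ex\phi(Z_{k+j}-Z_k)\le\Ex(Z_{k+j}-Z_k)$. In the homogeneous case, the conditional expectation of $e^{-d_k}$ is at most $1-\ve e^{-Y_k}$, so that also $\ve\,\Ex e^{-Y_k}\le\Ex d_k$. Summing in $k$, we obtain in both cases
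\begin{equation}\label{eqent}
\langle\phi(d_k)\rangle\lesssim\ve,\qquad\langle\phi(Z_{k+m}-Z_k)\rangle\lesssim\ve m,\qquad\langle(Y_k)_-\rangle\lesssim1.
\end{equation}

\smallskip
\emph{Step 2: maximal estimates.} Let $M_k=\max_{0\le j\le m}(Z_{k+j}-Z_k)$. Given any stopping time in $[k,k+m]$, the conditional probability that $Z$ falls by more than $1$ between that time and $k+m$ is at most $1/e$. Hence $\mathbb P(M_k\ge t)\le2\,\mathbb P(Z_{k+m}-Z_k\ge t-1)$, and \eqref{eqent} gives $\langle(M_k-2)_+\rangle\lesssim\ve m$.

Let $V_k$ be the event that $Z_{k+j}-Z_k>j/10$ for some $j\ge1$. We claim that $\langle1_{V_k}\rangle\lesssim\ve$. Since $t\le\frac1{20}+C\phi(t)$, for such a $j$ the mean of $\phi(d_i)$ over $k\le i<k+j$ is $\gtrsim1$. By the weak type maximal inequality on the integers, at most $C\sum_{i<2N}\phi(d_i)$ indices $k<N$ admit such a $j$ with $k+j\le2N$. If $x\in E_0$, then almost surely, for large $N$, no $k<N$ admits one with $k+j>2N$. This is because $\limsup Z_i/i\le2\ve$ and $\inf Z_i>-\infty$. Since $\mathbb P(x\notin E_0)<\ve$, the claim follows.

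Set $W_k=m$ on $V_{k+m}$, and $W_k=\min(m,(M_k-2)_+)$ elsewhere. Then $\langle W_k\rangle\lesssim\ve m$, and
\begin{equation}\label{eqW}
W_k<t\le m\quad\Longrightarrow\quad Z_{k+j}-Z_k\le t+2+\tfrac1{10}(j-m)_+\ \text{ for all }j\ge0.
\end{equation}

\smallskip
\emph{Step 3: a good cube.} The variables
$$\Xi_k=1+\frac{W_k+\phi(Z_{k+m}-Z_k)}{\ve m}+(Y_k)_-+\frac1m\sum_{j=0}^m\big((Y_{k+j})_-+(Z_{k+j}-Z_k)_-\big)$$
satisfy $\langle\Xi_k\rangle\lesssim1$. The probability that $x\in\frac14Q_k$ and $Q_k\subset B_0$ tends to $4^{-n-1}$. So for arbitrarily large $k$ there are a lattice and a cube $R\subset B_0$ in it, of side $2^{-k}$, with
\begin{equation}\label{eqcube}
0<\int_R\Xi_k\,d\omega\lesssim\omega(\tfrac14R).
\end{equation}
Translate and dilate so that $R$ becomes the unit cube centered at $0$. Let $G$ be the multiple of the rescaled Green function whose Riesz measure $\nu$ satisfies $\nu(R)=e^{Y_k}$. By \eqref{eqcube}, $1\lesssim\nu(\frac14R)\approx\nu(R)\lesssim A$. For the subcube $Q\ni x$ of side $2^{-j}$,
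\begin{equation}\label{eqnuQ}
\nu(Q)=2^{-js'}\exp(Y_{k+j}+Z_{k+j}-Z_k).
\end{equation}
For large $k$, Lemma \ref{lemdoub} applies to $G$ on all balls of bounded radius centered in $E\cap R$. For the moment, define $\Lambda$ with $\fint_{B(x,r)}G$ in place of $G(x,r)$. Since $\fint_{B(x,2^{-j})}G\gtrsim2^{j(n-1)}\nu(Q)$ and $\ve m\le1$, \eqref{eqcube} and \eqref{eqnuQ} give (b), with $E\cap R$ in place of $K$ and $U$.

For $0<t\le m$, let $H_t=\{x\in R:W_k\ge t\}$. By \eqref{eqW} and \eqref{eqnuQ}, for $x\in\frac12R$ and $r\le\frac14$,
$$\nu(B(x,r)\setminus H_t)\lesssim Ae^t\,r^s\max(1,2^{-m}/r)^{1/5}.$$
By the Besicovitch covering theorem, for $x\in\frac12R$ outside a set of measure $C\nu(H_t)$ we have $\nu(B(x,r))\le2\nu(B(x,r)\setminus H_t)$ for all $r\le\frac14$. At almost every such point $G(x)=0$. Since $\sigma\ge\frac14>\frac15$, \eqref{eqjensen} and Lemma \ref{lemdoub} then give $\fint_{B(x,r)}G\lesssim Ae^tr^\sigma$ for $2^{-m}\le r\le1$. By \eqref{eqcube}, $\int_0^m\nu(H_t)\,dt\lesssim\ve m\,\nu(\frac14R)$. This proves (a), with $\frac12R$ and $\frac14R$ in place of $U$ and $K$.

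In the regular case, rescale $\mu$ so that \eqref{eqreg} is preserved. Then $\mu(R)=\nu(R)$, and $Z_{k+m}-Z_k=\log(\nu(Q)/\mu(Q))$ on each subcube $Q$ of side $2^{-m}$. As $(1-e^{-t})_+^2\lesssim\phi(t)$, the Cauchy--Schwarz inequality and \eqref{eqcube} give
$$\sum_Q(\mu(Q)-\nu(Q))_+=\sum_Q(\nu(Q)-\mu(Q))_+\lesssim A(\ve m)^{1/2}.$$
Under the assumption in (c), it follows that $\nu(B(x,Cr))\ge r^s/2$ for $x\in E\cap\frac12R$ and $2^{-m-2}\le r\le\frac14$. This gives (c) on $E\cap\frac12R$.

\smallskip
\emph{Step 4: the limit.} Let $k\to\infty$. If $c_0$ is small, (a) and Lemma \ref{lemdoub} show that the functions $G$ are locally uniformly bounded. Pass to a subsequence along which they converge in $L^1_{\rm loc}$ to a subharmonic function, the manifolds converge to a hyperplane, and the sets $E$ converge locally in Hausdorff distance to a closed subset $F$ of it. Then $F$ is $(s,CA)$-homogeneous, the Riesz measures converge weakly, and the means over balls converge locally uniformly. Let $K$ be the intersection of $F$ with the closure of $\frac14R$. Then $U$ lies in the interior of $\frac12R$, and all the estimates pass to the limit. Finally, identify the hyperplane with $\R^n$ and replace the limit by its even part. This changes neither $\nu$ nor the means over balls centered in $\R^n$, and \eqref{eqsup} concludes the proof.
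\end{proof}

\section{The case $s\in(n-\frac12,n)$}

We prove Theorem \ref{teo1}. The constants now depend on $n$ and $s$. Put $\delta=\sigma-\frac12>0$ and $\beta=(1-\sigma)/4$. With constants $C_3$, $C_4$, $C_5$ to be chosen in this order, define $T$ and $m$ by
$$\delta T=\log_2(C_2A)+2C_4+1,\qquad m=\lceil C_5T\rceil,\quad C_5\ge2.$$
Suppose that $\dim\omega>s-\ve$. We have to show that $\ve\gtrsim2^{-T/2}\approx A^{-1/(2\delta)}$. This is clear if $\ve m\gtrsim1$. So we assume that $\ve m$ is small and apply Lemma \ref{lemblow}.

By (a), (b) and Chebyshev's inequality, if $C_3$ is large, there is $K'\subset K$ with $\nu(K')\ge\frac12\nu(K)$ such that, for $x\in K'$,
$$\Lambda^*(x)\le\log_2(2C_2A),\qquad\big|\{\tau\in[0,m]:\Lambda(x,\tau)<-C_3\}\big|\le\beta m/8.$$
Given $x\in K'$, choose $\bar\tau\in[m/4,m/2]$ with $\Lambda(x,\bar\tau)\ge-C_3$. Since $\partial_\tau\Lambda=\sigma-\alpha(x,2^{-\tau})$, for $C_5$ large we get
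$$\int_0^{\bar\tau}\alpha(x,2^{-\tau})\,d\tau\le\sigma\bar\tau+\log_2(2C_2A)+C_3\le(1-3\beta)\bar\tau.$$
So $\alpha(x,2^{-\tau})\le1-\beta$ on a subset of $[0,m/2]$ of length at least $\beta m/2$. Let $\tau_0=\log_2(16L)$, which is at most $\beta m/8$ for $C_5$ large. The sets
$$F_\tau=\{x\in K:\alpha(x,2^{-\tau})\le1-\beta,\ \Lambda(x,\tau)\ge-C_3\}$$
therefore satisfy $\int_{\tau_0}^{m/2}\nu(F_\tau)\,d\tau\gtrsim m\,\nu(K)$.

Let $S_\tau$ be the set of $z\in U$ such that
\begin{equation}\label{eqrise}
\Lambda(z,\tau)\ge-C_4\quad\text{and}\quad\Lambda(z,\tau+u)\ge\Lambda(z,\tau)+\delta u-C_4\ \text{ for }0\le u\le T.
\end{equation}
Apply the Main Lemma to $F_\tau$, with $r=2^{-\tau}$ and $\rho=2^{-T}$. If $C_4$ is large, it gives $\nu(S_\tau)\gtrsim2^{-T/2}\nu(F_\tau)$ for $\tau\ge\tau_0$. Hence the function $h(z)=|\{\tau\in[0,m/2]:z\in S_\tau\}|$ satisfies
\begin{equation}\label{eqh}
\int_Uh\,d\nu\gtrsim2^{-T/2}\,m\,\nu(K).
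\end{equation}

Suppose that $h(z)>0$. Since $m\approx T$, we can find $l\gtrsim h(z)$ times $\tau_1<\dots<\tau_l\le m/2$ with $z\in S_{\tau_i}$, which lie in an interval of length $T$ and are at least $(C_4+1)/\delta$ apart. By \eqref{eqrise}, $\Lambda(z,\tau_{i+1})\ge\Lambda(z,\tau_i)+1$, and so
$$\Lambda^*(z)\ge\Lambda(z,\tau_l+T)\ge l-1+\delta T-2C_4=l+\log_2(C_2A).$$
Thus $h\lesssim\min(m,(\Lambda^*-\log_2(C_2A))_+)$ on $U$. Comparing \eqref{eqh} with (a), we obtain $2^{-T/2}\lesssim\ve$.\qed

\section{The case $s\in[n-\frac12-cA^{-2},\,n-\frac12]$}

We prove Theorem \ref{teo2}. The constants depend only on $n$. Now write $\delta=n-\frac12-s\in[0,\frac14]$. Let $m\ge A$ be an integer to be fixed below, and let $\ve=c\,2^{-(2n+5)m}$ with $c$ small. Suppose that $\dim\omega>s-\ve$, and apply Lemma \ref{lemblow}. The smallness condition in (c) holds.

Put $\eta=c'A^{-2}$. In an $n$-dimensional ball of radius $r$, the points within distance $\eta r$ of $F$ take a fraction at most $CA\eta^{n-s}\le CA\eta^{1/2}$ of the volume. We fix $c'$ so that this is at most $\frac18$.

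Let $F'=\{x\in F:\Lambda^*(x)\le\log_2(2C_2A)\}$, which is closed. By (a), $\nu(U\setminus F')\lesssim\ve mA$, and there is a point $x_1\in K\cap F'$. Take $p\in\R^n\cap B(x_1,\frac1{100})$ with $\dist(p,F)\ge\eta/100$. Let $x_0\in F'$ be nearest to $p$, and let $R=|x_0-p|\in[\frac\eta{100},\frac1{100}]$. Then $\R^n\cap B(x_0,3R)\subset U$. By (b), the numbers $k_j=2^{j/2}G(x_0,2^{-j})$ satisfy
\begin{equation}\label{eqk}
2^{-j/2}\lesssim k_j\lesssim A\,2^{\delta j}\qquad(0\le j\le m).
\end{equation}
Let $j_0\lesssim\log A$ be the least integer with $2^{-j_0}\le R$. For $j\ge j_0$, set
$$A_j=\{z\in\R^n\setminus B(p,R):2^{-j-1}\le|z-x_0|<2^{-j}\},\qquad b_j=2^{j/2}\fint_{A_j}G(z,0)\,dz.$$
We claim that
\begin{equation}\label{eqsum}
\Sigma_i:=\sum_{j_0\le j<i}b_j\lesssim k_i\qquad(j_0<i\le m).
\end{equation}

Let $\Omega_0=(\R^{n+1}\setminus\R^n)\cup B(p,R)$. Its harmonic measure with pole $x\in\R^n\cap B(p,R)$ is the exit law of the Cauchy process from a ball. By M.~Riesz's formula \cite{BGR}, it has density
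$$c(n)\left(\frac{R^2-|x-p|^2}{|z-p|^2-R^2}\right)^{1/2}\frac1{|x-z|^n},\qquad z\in\R^n,\ |z-p|>R.$$
Take $x$ on the segment $[x_0,p]$ with $|x-x_0|=2^{-i}$. On $A_j$, for $j_0\le j<i$, the density is $\gtrsim2^{-i/2}2^{j(n+1/2)}$. Let $u$ be the sum of $G$ and the Green potential in $\Omega_0$ of $\nu|_{B(p,R)}$. It is harmonic in $\Omega_0$ and majorizes $G$, which is continuous off the Lebesgue null set $F$. So $u(x)\gtrsim2^{-i/2}\Sigma_i$. On the other hand, $B(p,R)$ misses $F'$, and the mean value property on $B(x,2^{-i})$ gives
$$u(x)\lesssim G(x_0,2^{-i})+2^{in}\ve mA\lesssim2^{-i/2}k_i,$$
by \eqref{eqk} and the choice of $\ve$. This proves \eqref{eqsum}.

The set $A_j$ fills at least a quarter of $\R^n\cap B(x_0,2^{-j})$. So $\dist(z,F)\ge\eta2^{-j}$ on at least half of $A_j$. At such points $G(z,0)\approx G(z,\eta2^{-j})\gtrsim\eta\,G(x_0,2^{-j})$. Therefore $b_j\gtrsim\eta k_j$, and \eqref{eqsum} gives $\Sigma_{j+1}\ge(1+c\eta)\Sigma_j$. Using \eqref{eqk} at both ends,
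$$\eta^{3/2}(1+c\eta)^{m-j_0-1}\lesssim\Sigma_m\lesssim A\,2^{\delta m}.$$
This is impossible if $\delta A^2$ is small and $m=\lceil CA^2\log A\rceil$ with $C$ large. The first assertion of the theorem follows.

If $E$ is regular, apply (c) at a point of $F$ nearest to $z$. For the same points $z$, and as long as $\eta2^{-j}\ge2^{-m}$, we get $G(z,0)\gtrsim\dist(z,F)^\sigma\ge(\eta2^{-j})^{1/2}$. Hence $b_j\gtrsim1/A$ for these $j$, and
$$\frac{m-C\log A}A\lesssim\Sigma_m\lesssim A\,2^{\delta m}.$$
This is impossible if $m=\lceil C'A^2\rceil$ with $C'$ large and $\delta\le1/m$.\qed

\section{Sharpness of the estimates}

It remains to construct the examples for Theorem \ref{teo3}. Until the last subsection we take $n=1$ and $\frac14\le s<1$. The constants depend only on $s$, and they are absolute for $s\le\frac12$.

\subsection{Admissible sets}
Let $b>16$ be an absolute integer, fixed in Lemma \ref{lemlower}. Starting from $[0,1]$, let each retained closed $b$-adic interval either retain all its $b$ children, or be \emph{thinned}, that is, retain only the first and the last. We call the limit set \emph{admissible}. Let $K^I$ be the Cantor set obtained from $I$ by thinning forever. An admissible set contains $K^I$ for every retained $I$.

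Let $G\in\GG$ be the Green function of an admissible set with pole at infinity, normalized by $\Delta G=\omega$. Write $G(I)=G(x_I,|I|)$, where $x_I$ is the center of $I$. As $K^I$ is a copy of a fixed nonpolar set, for retained $I$ we have
\begin{equation}\label{eqcontr}
\sup_{B(x_I,|I|)}G\le(1-c)\sup_{B(x_I,2|I|)}G.
\end{equation}
Hence $G$ is continuous and, for some $\gamma\in(0,1)$,
\begin{equation}\label{eqhold}
G(x,r)\lesssim(r/R)^\gamma G(x,R)\quad(x\in I,\ |I|\le r\le R\le1),\qquad\omega(I)\approx G(I).
\end{equation}
For the lower bound on $\omega(I)$, apply \eqref{eqjensen} at the right endpoint of the first child, with radii $|I|/b$ and a small multiple of it, and use the first estimate.

We will also use a barrier. Let $u\ge0$ be subharmonic in $B(x,2R)$ and vanish on a real segment of length $R$ containing $x$, whose endpoints are at distance at least $d$ from $x$. Comparison with the Green function of the segment gives
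\begin{equation}\label{eqbar}
u(x,y)\lesssim\frac y{\sqrt{R(d+y)}}\,\sup_{B(x,2R)}u\qquad(0<y\le R).
\end{equation}

\subsection{The basic pattern}
If $s\ge\frac12$, fix a large $A$ and an integer $N\ge1$. If $s<\frac12$, let $A=N=\infty$. We define admissible sets $E_k$ with Green functions $G_k$. Each $E_k$ is the union of some \emph{live} intervals of length $b^{-k}$ and some sets $K^P$. We start with the live interval $E_0=[0,1]$. At step $k$, for each live $I$ of length $b^{-k}$, put $\theta(I)=G_k(I)/|I|^s$ and apply the first rule that fits.
\begin{enumerate}
\item If $\theta(I)>A$ or $k=N$, then $I$ is \emph{stopped}. Let $\eta_I$ be the largest power of $1/b$ with $\eta_I^{1-s}\max(1,\theta(I))\le1$. Split $I$ into \emph{pieces} $P$ of length $\eta_I|I|$, and replace $I$ by the union of the sets $K^P$.
\item If $\theta(I)\le1$, then $I$ is thinned, and its two extreme children are live.
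\item Otherwise all the children of $I$ are live.
\end{enumerate}
Let $G$ and $\omega_*$ be the Green function and the harmonic measure of $E_*=\bigcap_kE_k$. Put $\Theta(I)=G(I)/|I|^s$ and $v_k=G_{k+1}-G_k\ge0$. No constant below depends on $A$ or $N$.

\begin{lemma}\label{lemlower}
We have $v_k\lesssim b^{-ks}$, so that $\theta(I)\le\Theta(I)\le\theta(I)+C$ for live $I$. Moreover, $\Theta(I)\gtrsim1$ for every retained interval of $E_*$.
\end{lemma}

\begin{proof}
By the maximum principle, if $a=\max v_k$ is positive, it is a value of $G_{k+1}$ at a point of $E_k\setminus E_{k+1}$. This point lies in an interval $P$ which is either thinned at step $k$ by rule (2), or a piece of some $I$ stopped at step $k$. In both cases $G_k(P)\lesssim b^{-ks}$. In the second one this follows from \eqref{eqbar}, because $\eta_I^{1/2}\theta(I)\le\eta_I^{1-s}\theta(I)\le1$. Now \eqref{eqcontr} for $G_{k+1}$ and $P$ gives $a\le(1-c)(a+Cb^{-ks})$, which is the first assertion.

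An interval that retains all its children has $\Theta\gtrsim1$. This is clear under rule (3). For intervals between a stopped interval $I$ and its pieces, it follows from the choice of $\eta_I$ and the monotonicity of $G(x,r)/r$. So if $\Theta(I)$ is below a small constant, then $I$ and its retained neighbors of the same length are all thinned. Let $I'$ be a retained child of such an $I$, and let $e$ be their common endpoint. Then $G$ is harmonic in the annulus $|I|/b<|X-e|<|I|/2$. Its circular means there are nonnegative and affine in the logarithm of the radius. Hence $G(I')\ge c\,G(I)/\log b$, with $c$ independent of $b$. We fix $b$ so that $c/\log b\ge b^{-1/4}$, and then $\Theta(I')\ge\Theta(I)$. Since $\Theta(I')\gtrsim\Theta(I)$ for any parent and child, the second assertion follows by induction.
\end{proof}

By the lemma and \eqref{eqhold}, there are at most $Cb^{js}$ retained intervals of length $b^{-j}$. Also, $\Theta(I)\lesssim A$ for live $I$, because its parent was not stopped. Let $\PP_0=\{0,1\}$. For $j\ge1$, let $\PP_j$ consist of the endpoints of the live intervals of length $b^{-j}$ produced by rule (2). Then
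\begin{equation}\label{eqP}
\#\PP_j\lesssim b^{js},\qquad G(e,b^{-j})\lesssim b^{-js}\quad(e\in\PP_j).
\end{equation}

We introduce two more parameters. If $s>\frac12$, let $0<\rho<\frac13$ and $S=1$. If $s=\frac12$, let $0<\rho<\frac13$ and $S=\log(1/\rho)$. If $s<\frac12$, let $\rho=0$ and $S=(\frac12-s)^{-1}$. A live interval $I$ is \emph{exposed} if $|x_I-e|+|I|\le\rho b^{-j}$ for some $j$ and $e\in\PP_j$. It is \emph{remote} if $\dist(x_I,I')\ge3S|I'|$ for every longer stopped interval $I'$.

\begin{lemma}\label{lemupper}
If $I$ is live, remote and not exposed, then $\theta(I)\le C_6\rho^{1/2-s}$ for $s>\frac12$, and $\theta(I)\le C_6S^{1/2}$ for $s\le\frac12$.
\end{lemma}

\begin{proof}
Write $x=x_I$, $y=|I|=b^{-k}$ and $u_j=yb^j$. For $j\le k$, let $I_j$ be the ancestor of $I$ of length $b^{-j}$, and let $L_j$ be the component containing $x$ of the union of the live intervals of that length. Each endpoint of $L_j$ lies in some $\PP_i$ with $i\le j$, or in an interval stopped before step $j$. By our assumptions, $\dist(x,\partial L_j)+y\ge b^{-j}\max(\rho,u_j)$. For $R\le|L_j|$, we can use \eqref{eqbar} with a subsegment of $L_j$ and $d=\min(\dist(x,\partial L_j),R/2)$. Note also that $v_j$ is subharmonic in every ball that meets no interval treated by rules (1) or (2) at step $j$. Indeed, there it is nonnegative, zero on $E_j$, and harmonic elsewhere. Put
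$$a_j=u_j^{1-s}\max(\rho,u_j)^{-1/2}.$$
Then $\sum_{j\le k}a_j\lesssim\rho^{1/2-s}$ if $s>\frac12$, and $\sum_{j\le k}a_j\lesssim S$ if $s\le\frac12$.

Suppose that $s>\frac12$, and let $j<k$. If an interval thinned at step $j$ meets $B(x,2b^{-j})$, then $v_j\le G_{j+1}\lesssim b^{-js}$ in this ball, and we apply \eqref{eqbar} to $G_{j+1}$ with $R=b^{-j-1}$. Otherwise we apply it to $v_j$. In both cases $v_j(x,y)\lesssim a_jy^s$. Likewise $G_0(x,y)\lesssim a_0y^s$. It remains to sum these bounds.

Suppose that $s\le\frac12$. Let $i\le k$ be the last index with $\theta(I_i)\le C_7S^{1/2}$, where $C_7$ is large. We may assume that $i<k$. Then $\theta(I_{i+1})\lesssim S^{1/2}$, and \eqref{eqbar} gives $G_{i+1}(x,y)\lesssim S^{1/2}y^s$. Let $i<j<k$ and $R=Sb^{-j}$. We claim that $|L_j|\ge R$, and that no interval thinned at step $j$ meets $B(x,2R)$.

If not, put $R'=\min(R,|L_j|)$. Then there are $e\in\R$ and $t\in[b^{-j},R']$ with $|e-x|\le3R'$ and $G(e,t)\lesssim t^s$. Indeed, if $|L_j|<R$, then by remoteness the endpoints of $L_j$ lie in $\PP_{l'}$ and $\PP_l$ for some $l'\le l\le j$. Both are multiples of $b^{-l}$, so we can take the second one and $t=b^{-l}$. If $|L_j|\ge R$, take the center of the thinned interval and $t=b^{-j}$. In either case $G(x,R')\lesssim R't^{s-1}\le R'b^{j(1-s)}$. By \eqref{eqbar}, $\theta(I_j)\lesssim(R'b^j)^{1/2}\le S^{1/2}$, with a constant independent of $C_7$. This contradicts the choice of $i$ and proves the claim.

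So \eqref{eqbar} applies to $v_j$ with this $R$, and gives $v_j(x,y)\lesssim S^{-1/2}a_jy^s$. Summing over $j$ completes the proof.
\end{proof}

If $s<\frac12$, no interval is stopped or exposed. The two lemmas give $|I|^s\lesssim\omega_*(I)\lesssim S^{1/2}|I|^s$ for all retained $I$. Thus
\begin{equation}\label{eqsub}
E_*\text{ is }\big(s,C(\tfrac12-s)^{-1/2}\big)\text{-regular, and $\omega_*$ has local dimension $s$ on $E_*$.}
\end{equation}

\subsection{The case $s\in[\frac12,1)$}
Choose $\rho$ so that the bound in Lemma \ref{lemupper} equals $A$. Call an interval \emph{early} if it is stopped before step $N$. It is then exposed or not remote. Passing repeatedly to longer early intervals, we see that it lies within distance $CS|I'|$ of an exposed early interval $I'$ at least as long. So it is contained in $B(e,CS\rho b^{-j})$, where $e\in\PP_j$ exposes $I'$ and $j<N$. The ancestor of $I'$ of length comparable to $\rho b^{-j}$ is live, whence $G(e,\rho b^{-j})\lesssim A\rho^sb^{-js}$. The ball therefore has $\omega_*$-measure at most $CSA\rho^sb^{-js}$. By \eqref{eqP},
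\begin{equation}\label{eqearly}
\sum_{I\text{ early}}\omega_*(I)\lesssim NSA\rho^s.
\end{equation}

\begin{lemma}\label{lempiece}
For each stopped interval $I$, the sums over its pieces satisfy
$$\sum_{P\subset I}|P|^s\approx\omega_*(I),\qquad\sum_{P\subset I}\omega_*(P)\log^+\frac{\omega_*(P)}{|P|^s}\lesssim\omega_*(I).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemlower}, $\Theta(I)\approx\eta_I^{s-1}$. So $|P|^s\approx\eta_IG(I)$, which gives the first estimate. Let $R=\dist(P,\partial I)$ and $d_P=(R+|P|)/|I|$. We claim that $G(P)\lesssim d_P^{\gamma-1}\eta_IG(I)$. The second estimate then follows from the convergence of $\int_0^1t^{\gamma-1}\log(2/t)\,dt$.

If $R\lesssim|P|$, the claim is contained in \eqref{eqhold}. Otherwise let $x=x_P$. For $|P|\le r\le R$, each real $z$ with $|z-x|\le r$ lies in a piece of $I$, so that $G(z,0)\lesssim(|P|/r)^\gamma G(x,r)$. By \eqref{eqpois}, for $|P|\le y\le R$,
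$$\frac{G(x,y)}y\lesssim\frac{G(x,R)}R+\sum_{i\ge0:\,r=2^iy\le R}\Big(\frac{|P|}r\Big)^\gamma\frac{G(x,r)}r\lesssim\frac{G(x,R)}R+\Big(\frac{|P|}y\Big)^\gamma\frac{G(x,y)}y.$$
Take for $y$ a large multiple of $|P|$, absorb the last term, and use $G(x,R)\lesssim d_P^\gamma G(I)$.
\end{proof}

We now iterate the pattern. The only \emph{cell} of order $0$ is $[0,1]$. In each cell $Q$ of order $m$, place the affine copies $P^Q$ of all the pieces $P$. Then perform on all of them the same number of rounds of thinning, or of full subdivision. The resulting intervals are the cells of order $m+1$. These two operations multiply the sum of the $s$-th powers of the lengths by $2b^{-s}\in(b^{-1},1)$ and by $b^{1-s}\in(1,b)$, respectively. Since $\sum_P|P|^s\approx1$, a bounded number of rounds suffices to keep $\sum_Q|Q|^s$ in $[1,b]$ at each order. Let $K$ be the admissible limit set.

Let $\mu$ be the probability measure on $K$ which gives the cells $Q$ of each order masses proportional to $|Q|^s$. This is consistent because cells of the same order are treated alike, and $\mu(Q)\approx|Q|^s$. For an interval $J$ of the pattern which contains a piece,
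$$\frac{\mu(J^Q)}{|J^Q|^s}\approx\frac1{|J|^s}\sum_{P\subset J}|P|^s.$$
If $J$ is live, this is comparable to $\Theta(J)$ by Lemma \ref{lempiece}. If $J$ lies in a stopped interval $I$, the right-hand side is between $1$ and $\eta_I^{s-1}$. In both cases it is between $c$ and $CA$. Hence $K$ is $(s,CA)$-regular.

Let $G_K$ and $\omega_K$ be the Green function and the harmonic measure of $K$. For each cell $Q$, the set $K$ contains the copy of $E_*$ in $Q$. Denote by $G^Q$ the corresponding copy of $G$. Since $G^Q\gtrsim1$ on $\partial B(x_Q,2|Q|)$, the maximum principle gives $G_K\lesssim G_K(Q)\,G^Q$ in this ball. By \eqref{eqhold},
\begin{equation}\label{eqcond}
\omega_K(P^Q)\lesssim\omega_K(Q)\,\omega_*(P).
\end{equation}
Take $N=\lfloor c/(SA\rho^s)\rfloor$ with $c$ small. Choose $x$ according to $\omega_K$, and let $Q_m$ be its cell of order $m$. By \eqref{eqcond} and Lemma \ref{lempiece}, the increments of $\log(\omega_K(Q_m)/|Q_m|^s)$ are majorized by bounded variables with conditional means at most $C$. By \eqref{eqcond} and \eqref{eqearly}, the increments of $\log(1/|Q_m|)$, which are positive and bounded, are at least $N$ with conditional probability at least $\frac12$. The law of large numbers for martingale differences gives $\omega_K(Q_m)\le|Q_m|^{s-C/N}$ for all large $m$, almost surely. Since $\omega_K(B(x,|Q_m|))\lesssim\omega_K(Q_m)$, the lower local dimension of $\omega_K$ is at least $s-C/N$ almost everywhere. Finally, for large $A$,
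\begin{equation}\label{eqN}
N\approx A^{1/(2s-1)}\quad\text{if }s>\tfrac12,\qquad N\ge e^{cA^2}\quad\text{if }s=\tfrac12.
\end{equation}

\subsection{Proof of Theorem \ref{teo3}}
The lower bounds for $\kappa_n$ are Theorems \ref{teo1} and \ref{teo2}. For $n=1$ the remaining assertions follow from \eqref{eqsub} and \eqref{eqN}, after dividing $A$ by a constant.

For $n>1$, let $K$ be the planar example of dimension $s-n+1$, and let $E=K\times[0,1]^{n-1}\times\{0\}$. This set is $s$-regular, and the regularity constant changes by a factor depending only on $n$. By the maximum principle, its harmonic measure $\omega$ dominates on $E$ the harmonic measure for the complement of $K\times\R^{n-1}\times\{0\}$. The latter has the same null sets as $\omega_K\times\HH^{n-1}$. Indeed, the Brownian hitting time depends only on the first and last coordinates, and given these, the other coordinates at that time are nondegenerate Gaussians. So a set of full $\omega$-measure has positive $(\omega_K\times\HH^{n-1})$-measure. Its dimension is therefore at least $n-1$ plus our lower bound for the local dimension of $\omega_K$. This gives the required bounds for all $n$.\qed

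\end{document}
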